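# Stable and Unstable Brane Gravity Localisations

Claude

*Autonomous unpublished manuscript*

## Abstract

A four-dimensional Newtonian potential can appear on a worldvolume even when the transverse space has infinite volume. For the ten-dimensional lift of the Salam–Sezgin vacuum, this has been thought to need a singular Robin boundary condition (Type III), the regular condition (Type II) giving only a short-range force. We solve the linearised problem for all metric components and scalars of the five-dimensional reduction, and find that these rôles must be revised.

The regular vacuum is stable and has a normalisable massless scalar. Point masses on its worldvolume obey Newton's law with $G_N=g\kappa^2/128\pi$, with no boundary term, divergence or averaging. Type III boundary conditions are unstable. On any warped Minkowski background, a massless graviton with a non-constant wavefunction allows a conserved source to extract energy from the vacuum.

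The Type III potential can nevertheless be obtained with non-negative energy if boost invariance is given up. We construct a covariant model with a smooth core that does this, and in which the light-bending parameter can be brought arbitrarily close to its Einstein value.

## 1 Introduction

A higher-dimensional theory can describe our world only if it yields an inverse-square law of gravity at large distances. Compactification achieves this through a massless graviton with a constant transverse wavefunction. If the warped volume of the transverse space is infinite, the constant is not normalisable, and the four-dimensional Newton constant is expected to vanish [1]. The Randall–Sundrum model [2] escapes this conclusion because its warped volume is finite.

Crampton, Pope and Stelle [3] proposed another mechanism for the ten-dimensional lift of the Salam–Sezgin vacuum [4], known as the SS–CGP background. Its transverse wave operator has a gap and a normalisable zero mode
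$$\xi_0=\frac{2\sqrt3}{\pi}\log\tanh\rho , \tag{1.1}$$
where $\rho$ is the non-compact coordinate and $\rho=0$ is the worldvolume.

Erickson, Leung and Stelle [5] added a point mass and sorted the outcomes into three types. Type I solutions are consistent truncations, with sources extended along $\rho$. Type II solutions are regular at $\rho=0$, and were found to have a short-range potential. Type III solutions obey a Robin condition that admits $\xi_0$. At worldvolume distance $r$ from a source at $\rho=\eta$, their potential is proportional to $\xi_0(\rho)\xi_0(\eta)/r$. This diverges on the worldvolume, so a Newton constant was defined by averaging. That analysis rested on one scalar Green function, representing the time-time component of the metric.

Leung and Stelle [6] have since found Type III modes for several resolved branes. On the other hand, De Luca, De Ponti, Mondino and Tomasiello [7] proved that a normalisable zero mode is constant when the Laplacian is the one defined by the Dirichlet energy. They concluded that the SS–CGP background does not localise gravity. Type III uses a different self-adjoint extension, however, and their theorem does not say whether anything physical goes wrong with it.

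In this paper we determine which boundary conditions are stable and what force they produce. Section 2 diagonalises the linearised equations. Section 3 gives the complete Type II field of a point mass. Its potential has an exact $1/r$ term, so it is localised in the sense of [5], although the force is carried by a scalar. Section 4 shows that Type III conditions admit negative energies on every warped Minkowski background. This derives the conclusion of [7] about zero modes from stability, without assuming a domain for the Laplacian. Section 5 recovers the Type III potential from a smooth system with non-negative energy.

Several ingredients come from earlier work. We use the cigar geometry [8], whose connection with fivebranes wrapped in Eguchi–Hanson space is known [9]. Normalisable massless states at its tip are familiar from little string theory [10]; the new point here is the force that such a state produces. The idea behind Section 4 is Weinberg's argument that a massless graviton must couple to a conserved source [11]. A radion ghost caused by a brane mass term was found in [12], and non-constant graviton zero modes in five dimensions were studied in [13, 14]. The matter used in Section 5 is the ghost condensate of [15].

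## 2 Perturbations of the SS–CGP Background

### 2.1 The Background as a Cigar

We work in the five-dimensional theory of [5], a consistent truncation of ten-dimensional supergravity on $T^3\times S^2$. The Salam–Sezgin coupling $g$ is set to one unless it is displayed. Appendix A shows that the string-frame action is
$$S=\frac1{2\kappa^2}\int d^5x\sqrt{-g}\,e^{-2\Phi}\Big[R+4(\partial\Phi)^2-\cosh^2\!\ell\,(\partial\lambda)^2-(\partial\ell)^2-2(\partial w)^2+8e^{-2w}-4e^{-4w}\cosh2\ell\Big]. \tag{2.1}$$
The SS–CGP background has a flat metric, with
$$e^{-2\Phi}=\mu\equiv\sinh2\rho,\qquad e^\lambda=\tanh\rho,\qquad \ell=w=0 . \tag{2.2}$$

The fields $\ell$ and $w$ decouple at linear order. The others form the circle reduction of a six-dimensional theory with Lagrangian $e^{-f}(R+(\partial f)^2+4)$, where $ds_6^2=ds_5^2+e^{2\lambda}d\vartheta^2$ and $f=2\Phi+\lambda$. In these variables the background is Minkowski space times the cigar,
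$$ds_6^2=\eta_{\mu\nu}dx^\mu dx^\nu+d\rho^2+\tanh^2\!\rho\,d\vartheta^2,\qquad e^{-f}=2\cosh^2\!\rho . \tag{2.3}$$
The cigar has Gaussian curvature $2\operatorname{sech}^2\rho$. The angle $\vartheta$ is the Hopf angle of the Eguchi–Hanson space, and Type II boundary conditions mean smoothness at the tip.

Along the five non-compact directions, the ten-dimensional Einstein metric is $e^{-\hat\phi/2}ds_5^2$, where
$$\hat\phi=\tfrac12f+w-\tfrac12\log\Big(\tfrac12(1+e^{2\lambda})\cosh\ell-e^\lambda\sinh\ell\Big) \tag{2.4}$$
is the ten-dimensional dilaton. On the background, $e^{2\hat\phi}=\operatorname{sech}2\rho$.

### 2.2 Linearised Equations

Let $h_{MN}$ be the perturbation of the six-dimensional metric. It is independent of $\vartheta$ and even under $\vartheta\to-\vartheta$. Indices $a,b$ refer to the cigar, and $i,j$ to three-space. Following Perelman [16], we replace $\delta f$ by the perturbation of the measure, $v=\frac12h^M{}_M-\delta f$. Define
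$$D_M=e^f\nabla_Me^{-f},\qquad \mathcal D=D^M\nabla_M,\qquad C_N=D^Mh_{MN}-\nabla_Nv .$$
On scalars, $\mathcal D=\Box+\Delta$ with $\Delta=\mu^{-1}\partial_\rho\,\mu\,\partial_\rho$. This is the operator $\Delta_5$ of [5]. An unadorned integral sign will include the measure $\mu\,d\rho\,d^4x$.

The field equations are $R_{MN}+\nabla_M\nabla_Nf=0$ and $R+2\nabla^2f-(\partial f)^2+4=0$. Their linearisations are
$$E_{MN}=-\tfrac12\big(\mathcal Dh_{MN}+2R_{MPNQ}h^{PQ}\big)+\nabla_{(M}C_{N)},\qquad E=D^NC_N-\mathcal Dv . \tag{2.5}$$
The Ricci terms of the Lichnerowicz operator have cancelled against $\nabla\nabla f$. A source coupled through $\int(\frac12T^{MN}h_{MN}+Jv)$ gives
$$E_{MN}=\kappa^2T_{MN},\qquad E=-2\kappa^2J,\qquad D^MT_{MN}+\nabla_NJ=0 . \tag{2.6}$$
The quadratic action is
$$S_2=\frac1{4\kappa^2}\int\big(-h^{MN}E_{MN}+vE\big)=\frac1{4\kappa^2}\int\Big[\tfrac12h^{MN}\big(\mathcal Dh_{MN}+2R_{MPNQ}h^{PQ}\big)+C^2-v\mathcal Dv\Big]. \tag{2.7}$$

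### 2.3 The Regular Spectrum

In the gauge $C_N=0$, each component obeys an equation $(\Box-L)(\cdot)=0$. Write $\tau g_{ab}$ for the trace part of $h_{ab}$. Equations (2.1) and (2.5) give the following operators.

| Field | Transverse operator $L$ |
|---|---|
| $h_{\mu\nu},\ v$ | $L_0=-\Delta$ |
| $\tau$ | $L_1=L_0-4\operatorname{sech}^2\rho$ |
| $w$ | $L_2=L_0+8$ |
| $h_{\mu\rho}$ | $L_0+4/\mu^2$ |
| traceless part of $h_{ab}$ | $L_0+16/\mu^2+4\operatorname{sech}^2\rho$ |
| $\ell$ | $L_0+8+4/\mu^2$ |

The operator $L_0$ is the radial Laplacian on a hyperbolic plane of curvature $-4$, and has spectrum $[1,\infty)$. Only $L_1$ can therefore have spectrum below $1$. With adjoints taken in $L^2(\mu\,d\rho)$,
$$L_1=\mathcal A^\dagger\mathcal A,\qquad \mathcal A\mathcal A^\dagger=L_0+4/\mu^2,\qquad \mathcal A=\partial_\rho+2\tanh\rho . \tag{2.8}$$
So the non-zero spectrum of $L_1$ lies in $[1,\infty)$, and its kernel is that of $\mathcal A$:
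$$\tau\propto\operatorname{sech}^2\rho,\qquad \int_0^\infty\mu\,\operatorname{sech}^4\rho\,d\rho=1 . \tag{2.9}$$
This is a smooth, normalisable, massless scalar. It satisfies the gauge condition, because $C_\rho=\mathcal A\tau$.

Its masslessness follows from a symmetry. The vector $\tanh\rho\,\partial_\rho$ generates $h_{ab}=2\operatorname{sech}^2\rho\,g_{ab}$ and $v=2$, and a constant shift of the dilaton restores $v=0$. The mode thus changes the dilaton at the tip while leaving the asymptotic fields fixed.

To check the norms, impose the light-cone gauge $h_{-M}=0$ in (2.7). Let $I,J$ label the four directions transverse to the light cone. Then $h_{++}$ is a Lagrange multiplier setting $v=0$, and the $h_{+I}$ are auxiliary fields setting $C_I=0$. What remains is the first term of (2.7) for the unconstrained fields $h_{IJ}$, whose kinetic terms are all positive. Hence the regular vacuum has neither ghosts nor tachyons.

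## 3 Type II: The Complete Field of a Point Mass

### 3.1 The Source

Consider a particle at rest at $r=\rho=0$, with action $-M\int e^{-c\hat\phi}ds$, where $ds$ is the string-frame proper time. The test particles of [5] follow geodesics of the ten-dimensional Einstein metric, and so have $c=\frac14$. For every $c>0$ the particle is held at $\rho=0$ by the dilaton.

At the tip, (2.4) gives $\delta\hat\phi=\frac14h^M{}_M-\frac12v+w$. The linear coupling $M\int dt\,(\frac12h_{00}+c\,\delta\hat\phi)$ therefore corresponds to
$$T^{MN}=M\big(\delta^M_0\delta^N_0+\tfrac c2g^{MN}\big)\,\delta,\qquad J=-\tfrac c2M\,\delta,\qquad \delta\equiv\delta^3(x)\,\delta(\rho)/\mu , \tag{3.1}$$
together with a source $cM\delta$ for $w$. It is conserved because $\nabla f$ vanishes at the tip.

Define decaying Green functions by $(-\nabla^2+L_n)G_n=\delta$ for $n=0,1,2$, where $\nabla^2$ is now the Laplacian of three-space. The solution is
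$$\begin{gathered}h_{00}=\kappa^2M(2-c)\,G_0,\qquad h_{ij}=\kappa^2Mc\,G_0\,\delta_{ij},\qquad v=\kappa^2Mc\,G_0,\\ h_{ab}=\kappa^2Mc\,G_1\,g_{ab},\qquad w=\tfrac12\kappa^2Mc\,G_2 ,\end{gathered} \tag{3.2}$$
with all other perturbations zero. The conditions $C_\mu=0$ hold identically. The remaining condition is $\mathcal AG_1=\partial_\rho G_0$, which we verify next.

### 3.2 Green Functions

The Mehler–Fock inversion formula [17] gives
$$\frac{\delta(\rho)}{\mu}=\int_0^\infty\frac q2\tanh\frac{\pi q}2\;P_{-\frac12+\frac{iq}2}(\cosh2\rho)\,dq .$$
The Legendre function here has $L_0=1+q^2$, so
$$G_0=\frac1{8\pi r}\int_0^\infty q\tanh\frac{\pi q}2\;P_{-\frac12+\frac{iq}2}(\cosh2\rho)\,e^{-r\sqrt{1+q^2}}\,dq . \tag{3.3}$$
The function $G_2$ is the same with $\sqrt{9+q^2}$ in the exponent. Since $|P_{-1/2+iq/2}|\le1$, both are bounded by $G_0(r,0)$. Expanding about $q=0$ gives
$$G_0(r,0)\sim\frac1{16}\sqrt{\frac\pi2}\;\frac{e^{-r}}{r^{5/2}}\qquad(r\to\infty). \tag{3.4}$$
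This confirms the exponential decay found in [5], though with the power $r^{-5/2}$ in place of $r^{-2}$.

To find $G_1$, Fourier transform in three-space. The transform of $G_0$ is
$$u=\tfrac12Q_\nu(\cosh2\rho),\qquad \nu=\tfrac12\big(\sqrt{1+k^2}-1\big).$$
It obeys $(L_0+k^2)u=0$ for $\rho>0$, and $\mu u'\to-1$ at the tip. Direct differentiation gives
$$(L_1+k^2)\,u=-4\operatorname{sech}^2\!\rho\;u,\qquad (L_1+k^2)(\tanh\rho\;u')=-2k^2\operatorname{sech}^2\!\rho\;u .$$
Thus $u-2k^{-2}\tanh\rho\;u'$ is annihilated by $L_1+k^2$. It decays and has the same logarithmic singularity as $u$, so it is the transform of $G_1$. Substituting $\mu u'=-1+k^2\int_0^\rho\mu u\,d\rho'$ and transforming back, we obtain
$$G_1=G_0+\operatorname{sech}^2\!\rho\left(\frac1{4\pi r}-\int_0^\rho\mu\,G_0\,d\rho'\right). \tag{3.5}$$
Multiplying by $\cosh^2\rho$ and differentiating gives $\mathcal AG_1=\partial_\rho G_0$, as required. Also, $G_1$ differs from $\operatorname{sech}^2\rho/4\pi r$ by at most $2G_0(r,0)$, uniformly in $\rho$.

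### 3.3 The Worldvolume Newton Constant

A second particle on the worldvolume, with parameters $M'$ and $c'$, has potential energy $-M'(\frac12h_{00}+c'\delta\hat\phi)$. From (3.2),
$$\delta\hat\phi\big|_{\rho=0}=\tfrac12\kappa^2M\big[(c-1)G_0+cG_1+cG_2\big].$$
Equation (3.5) gives $G_1(r,0)=G_0(r,0)+1/4\pi r$. Hence, for every $r>0$,
$$V(r)=-\kappa^2MM'\left[\frac{cc'}{8\pi r}+\Big(1-\frac{c+c'}2+cc'\Big)G_0(r,0)+\frac{cc'}2\,G_2(r,0)\right]. \tag{3.6}$$
The last two terms decay exponentially. Setting $c=c'=\frac14$ and restoring $g$, we find that *Einstein-frame point masses on the regular SS–CGP background obey Newton's law at large distances, with*
$$G_N=\frac{g\kappa^2}{128\pi}. \tag{3.7}$$

The effect is visible in the quantity studied in [5]. The perturbation of the Einstein metric, with the background warp factor removed, is $H_{00}=h_{00}+\frac12\delta\hat\phi$. In the far field only $\tau$ survives, and (2.4) gives $\delta\hat\phi=\frac12\tau/(1+\tanh^2\rho)$. Therefore
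$$H_{00}\simeq\frac{g\kappa^2M}{64\pi r}\operatorname{sech}2\rho,\qquad H_{ij}\simeq-H_{00}\,\delta_{ij}. \tag{3.8}$$
This field is smooth and concentrated near the worldvolume. It was absent from [5] because the point mass was not coupled to the scalar equations there.

The worldvolume metric (3.8) is conformally flat, as in Nordström's theory. The post-Newtonian parameter $\gamma$ is $-1$, and light is not bent at long range. We should also note that a ten-dimensional particle couples to the radii of two circles which the truncation freezes. These decouple from the retained fields at linear order, and we have not computed their exchange.

## 4 Type III: Robin Boundary Conditions and Negative Energy

Could different boundary conditions supply a massless graviton as well? The answer does not depend on the background. Take any solution
$$ds^2=e^{2A(y)}\big(\eta_{\mu\nu}dx^\mu dx^\nu+ds_X^2\big) \tag{4.1}$$
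of $D$-dimensional Einstein gravity coupled to scalars and form fields, with Poincaré-invariant matter. Let $\mu=e^{(D-2)A}$ weight the volume of $X$. Write $\operatorname{div}$ and $\Delta$ for the weighted divergence and Laplacian, and $\langle\cdot,\cdot\rangle$ for the weighted inner product. We take the regular part of $X$ to be connected.

Let $L$ be the self-adjoint extension of $-\Delta$ that defines the spin-two spectrum. We may suppose $L\ge0$, since otherwise there is a tachyon. We regard a solution as admissible if, near the boundaries of $X$, it is transverse and traceless and obeys the boundary condition of $L$. This is how Type III waves are defined in [3, 6]. The conditions on the other components are arbitrary, provided they hold when those components vanish.

### 4.1 A Helicity-One Source

Perturb $\eta_{\mu\nu}$ by $h_{\mu\nu}(x,y)$, with $h^\mu{}_\mu=0$ and $\partial^\mu\partial^\nu h_{\mu\nu}=0$. The only non-trivial linearised equations are
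$$-\tfrac12(\Box+\Delta)h_{\mu\nu}+\partial_{(\mu}\partial^\lambda h_{\nu)\lambda}=\kappa^2T_{\mu\nu},\qquad \tfrac12\nabla_m\partial^\lambda h_{\lambda\mu}=\kappa^2T_{\mu m}, \tag{4.2}$$
where indices are moved with the unwarped metric.

To see this, note that the Ricci tensor of the unwarped metric varies by these expressions, with $\Delta$ replaced by the ordinary Laplacian. Its $mn$ components vary only through the trace. The warp factor supplies the first-derivative term in $\Delta$. It also supplies an undifferentiated term, which cancels against the matter stress tensor by the background equations. The matter equations involve the worldvolume metric only through its determinant, which is unchanged. This is the argument of [18] with transversality relaxed. On the SS–CGP background, (4.2) is immediate from (2.5).

Let $a_i(x)$ be a rapidly decreasing, divergence-free spatial vector, and set
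$$S_{ij}=\partial_ia_j+\partial_ja_i,\qquad S_{0\mu}=0 .$$
Let $j_m$ be a vector field compactly supported in the regular part of $X$, and put $\psi=-\operatorname{div}j$. The source
$$2\kappa^2T_{\mu\nu}=\psi\,S_{\mu\nu},\qquad 2\kappa^2T_{\mu m}=j_m\,\partial^\lambda S_{\lambda\mu},\qquad T_{mn}=0 \tag{4.3}$$
is traceless and conserved. It carries worldvolume momentum from one value of $y$ to another.

First take $j=\nabla\theta$. The function $\theta$ is then locally constant near the boundaries, but need not vanish there. Let $V_\mu$ be the retarded solution of $\Box V_\mu=\partial^\lambda S_{\lambda\mu}$. Then $S^T_{\mu\nu}=S_{\mu\nu}-2\partial_{(\mu}V_{\nu)}$ is transverse and traceless. Substitution shows that (4.2) is solved by
$$h_{\mu\nu}=(L-\Box)^{-1}_{\rm ret}\,\psi S^T_{\mu\nu}+2\theta\,\partial_{(\mu}V_{\nu)} . \tag{4.4}$$
The diffeomorphism $-\theta V^\mu$ replaces the second term by $h_{\mu m}=-j_mV_\mu$, and confines that part of the solution to the support of $j$. The solution is therefore admissible, and it vanishes in the far past.

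### 4.2 The Work Done by the Source

The energy delivered to the field is $W=\frac12\int T^{MN}\partial_th_{MN}$. It is gauge invariant. If the theory has a non-negative conserved energy, then $W\ge0$.

Write $p^2=k^2-(\omega+i0)^2$, and let $\sigma$ be the spectral measure of $\psi$:
$$F(p^2)\equiv\langle\psi,(L+p^2)^{-1}\psi\rangle=\int\frac{d\sigma(m^2)}{p^2+m^2}.$$
It is positive and finite. In momentum space,
$$\bar S\cdot S^T=2k^2|a|^2\Big(1-\frac{k^2}{p^2}\Big),\qquad |\partial\cdot S|^2=k^4|a|^2 .$$
Contracting the source with the solution therefore gives
$$\tfrac12\langle \bar T^{MN},h_{MN}\rangle=\frac{k^2|a|^2}{2\kappa^2}\left[F(p^2)+k^2\,\frac{\|j\|^2-F(p^2)}{p^2}\right]. \tag{4.5}$$

A term $R/(p^2+m^2)$ contributes $\frac12R$ to $W$, evaluated on its mass shell and integrated over $d^3k/(2\pi)^3$. Choose the pulse $a_i=e^{-t^2/2t_0^2}\,b_i(\mathbf x)$, with the Fourier transform of $b$ supported in $k\ge k_0>0$. Partial fractions in (4.5) give
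$$W=\frac{\pi t_0^2}{2\kappa^2}\int\!\frac{d^3k}{(2\pi)^3}\,k^2|b|^2e^{-k^2t_0^2}\left\{\int\! d\sigma\,e^{-m^2t_0^2}+k^2\left[\|j\|^2-\int\! d\sigma\,\frac{1-e^{-m^2t_0^2}}{m^2}\right]\right\}. \tag{4.6}$$
At $m=0$, the last integrand is understood as its limit $t_0^2$.

Now let $t_0\to\infty$. If $\sigma$ has an atom at $m=0$, the square bracket tends to $-\infty$, while the first term in braces stays bounded. If there is no atom, the first term tends to zero and the square bracket tends monotonically to $\|j\|^2-\int d\sigma/m^2$. It follows that *sufficiently slow pulses extract energy from the vacuum unless*
$$\int\frac{d\sigma(m^2)}{m^2}\le\|\nabla\theta\|^2 . \tag{4.7}$$
An atom at $m=0$ counts as making the left-hand side infinite. Since $k_0$ is arbitrary, the failure occurs at arbitrarily long wavelengths.

### 4.3 All Boundary Conditions on the SS–CGP Background

The self-adjoint extensions of $-\Delta$ are labelled by the behaviour $\xi\propto\log\rho+\beta$ as $\rho\to0$. Type III is $\beta=0$ and Type II is $\beta=\infty$.

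Near the tip, $Q_\nu(\cosh2\rho)\simeq-\log\rho-\gamma_E-\Psi(\nu+1)$, where $\Psi$ is the digamma function [17]. The kernel of $(L+p^2)^{-1}$ is consequently
$$G^\beta=\tfrac12P_\nu(\cosh2\rho_<)\,Q_\nu(\cosh2\rho_>)+\frac{Q_\nu(\cosh2\rho)\,Q_\nu(\cosh2\eta)}{2\,[\Psi(\nu+1)+\gamma_E-\beta]},\qquad 4\nu(\nu+1)=p^2 . \tag{4.8}$$
Here $\rho_<$ and $\rho_>$ are the lesser and greater of $\rho$ and $\eta$.

Take $\theta=1$ near the tip and $\theta=0$ at large $\rho$. At $p^2=0$, the first term of (4.8) maps $\psi$ to $\theta$, and so contributes exactly $\|\nabla\theta\|^2$ to $F(0)$. Also $Q_0=-\log\tanh\rho$, which gives $\langle\psi,Q_0\rangle=2$. The function $\Psi(\nu+1)+\gamma_E$ increases from $0$ to $\infty$ for $\nu\ge0$, and is approximately $\pi^2p^2/24$ for small $p^2$. There are four cases.

- For $\beta>0$, the denominator vanishes at some $p^2>0$, and there is a tachyon.
- For $\beta=0$, the measure $\sigma$ has an atom of weight $48/\pi^2$ at $m=0$. Equation (4.5) has a double pole, signalling a dipole ghost.
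- For $\beta<0$, we have $F(0)=\|\nabla\theta\|^2+2/|\beta|$. Equation (4.5) has a massless helicity-one pole with negative residue.
- For $\beta=\infty$, the bound (4.7) is saturated.

*The Neumann condition is thus the only stable self-adjoint boundary condition for the graviton.*

Resolving the singularity does not help if Lorentz invariance is kept. The derivation of (4.7) used only the bulk equations on the support of $j$, and the spectral representation of the transverse traceless response. It therefore applies when the region $\rho<\epsilon$ is replaced by any core whose response has such a representation.

A bound state $\xi$ of mass $m$ then contributes an atom of weight $\langle\theta',\xi'\rangle^2$ to $\sigma$. Since $\theta'$ is any test function in $\rho>\epsilon$, (4.7) implies $\int_\epsilon^\infty\mu\,\xi'^2d\rho\le m^2$. The Cauchy–Schwarz inequality gives
$$\xi(\rho)^2\le m^2\int_\rho^\infty\frac{d\rho'}{\mu}=\tfrac12m^2\,|\log\tanh\rho|\qquad(\rho>\epsilon). \tag{4.9}$$
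The Newton constant with which a light graviton couples to bulk matter must therefore vanish at least as fast as its squared mass.

### 4.4 General Zero Modes

Inequality (4.7) excludes every non-constant radial zero mode, since such a mode has $\langle\nabla\theta,\nabla\xi\rangle\neq0$ for a suitable radial $\theta$. To remove the symmetry assumption, we need sources (4.3) with arbitrary $j$.

For this step, suppose that the boundary conditions assign a retarded solution to each such source. Suppose also that the response is reciprocal, as it is when it follows from an action. Then $W$ is the quadratic form of the symmetric bilinear form
$$B(T',T)=\tfrac14\int T'^{MN}\partial_t\big(h^{\rm ret}_{MN}[T]-h^{\rm adv}_{MN}[T]\big).$$
This can be computed from $L$ alone whenever $T$ is transverse and traceless.

Let $T'$ be (4.3), with the Fourier transform of $a$ compactly supported away from $\omega=0$ and not identically zero on the light cone. Define $c_n$ by $\partial_tc_n=e^{-n\Box^2}a$, and set
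$$2\kappa^2(T_n)_{0i}=\psi\,\nabla^2c_{n\,i},\qquad 2\kappa^2(T_n)_{ij}=2\psi\,\partial_{(i}\partial_tc_{n\,j)} ,$$
with all other components zero. This source is transverse and traceless. Evaluating on the shells $\omega^2=k^2+m^2$ gives
$$\begin{aligned}B(T',T_n)&=\frac1{4\kappa^2}\int\!\frac{d^3k}{(2\pi)^3}\int\! d\sigma\;k^2|a|^2\,e^{-nm^4},\\ B(T_n,T_n)&=\frac1{4\kappa^2}\int\!\frac{d^3k}{(2\pi)^3}\int\! d\sigma\;k^2|a|^2\,\frac{m^2}{\omega^2}\,e^{-2nm^4}.\end{aligned} \tag{4.10}$$

As $n\to\infty$, the second expression tends to zero, and the first tends to a positive multiple of $\sigma(\{0\})$. If $W\ge0$, the Cauchy–Schwarz inequality for $B$ forces $\sigma(\{0\})=0$. Every normalisable zero mode then satisfies $\langle j,\nabla\xi\rangle=0$ for all $j$.

We conclude that *if the energy is non-negative, the wavefunction of a massless graviton is constant, and the warped volume is finite.*

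This excludes all the non-constant zero modes of [3, 6, 14], and the model of [13] that has no bulk mass term. The Stueckelberg fields that accompany Type III modes have been argued to carry no energy at linear order [6, 19]. The negative energy found here is exposed by sources with $T_{\mu m}\ne0$. It is invisible to sources that are conserved separately at each $y$.

## 5 Type III Potentials from a Smooth Core

### 5.1 The Model

The static Robin condition describes a worldvolume energy density proportional to the local potential. A compressible medium responds in just this way. A medium also defines a rest frame, and so is not covered by Section 4.

Add to (2.1) a ghost condensate $\Theta$ [15], with action
$$S_\Theta=\frac1{2\kappa^2}\int d^5x\sqrt{-g}\,e^{-2\Phi}\Big[\tfrac14\chi\,\big((\partial\Theta)^2+1\big)^2-\alpha K^2\Big],\qquad K=e^{2\Phi}\nabla_M\big(e^{-2\Phi}n^M\big). \tag{5.1}$$
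Here $n^M$ is the future unit normal to the level sets of $\Theta$, and $\alpha>0$ is a constant. The coefficient $\chi\ge0$ is a smooth function of $e^{2\lambda}=\tanh^2\rho$ that vanishes as $\rho\to\infty$.

Both squared quantities vanish for $\Theta=t$, so the SS–CGP background remains an exact solution. We keep regular boundary conditions.

Let $\mathsf H=-\nabla^2+L_0\ge1$, and let $A$ run over all spatial directions. For $\Theta=t+\varpi$, the quadratic action is $(2\kappa^2)^{-1}\int(\frac14\chi N^2-\alpha K^2)$, where
$$N=h_{00}+2\dot\varpi,\qquad K=\dot v+\tfrac12\dot h_{00}-D^Ah_{0A}+\mathsf H\varpi . \tag{5.2}$$
Comparison with (2.5) gives the linearised Raychaudhuri identity
$$E_{00}=-\dot K+\tfrac12\mathsf HN . \tag{5.3}$$

### 5.2 Decoupling and Positivity of the Energy

Define a field $s$ by $\mathsf Hs=-\frac12\chi N$. The equation for $\varpi$ is then $\alpha K=\dot s$. By (5.3), the variation of $2\kappa^2S_\Theta$ with respect to the supergravity fields becomes
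$$\int\big(-s\,\mathsf H\,\delta N+2s\,\delta\dot K\big)=-2\int s\,\delta E_{00}.$$
Comparing with (2.7), this has the same effect as replacing $h_{00}$ by
$$\tilde h_{00}=h_{00}+2s \tag{5.4}$$
at fixed $v$. Hence $\tilde h$ obeys the unmodified equations (2.6), for any conserved external source.

The shift in (5.4) contributes $\mathsf Hs-\ddot s$ to $E_{00}$. Using this in (5.3) leaves
$$(1+\alpha^{-1})\,\ddot s-\mathsf H\big(s+\tfrac12N\big)=-\kappa^2T_{00},\qquad \mathsf Hs=-\tfrac12\chi N . \tag{5.5}$$
The medium has separated exactly from the supergravity fluctuations. Its energy is
$$\mathcal E_s=\frac1{2\kappa^2}\int d^3x\,d\rho\;\mu\,\Big[(1+\alpha^{-1})\,\dot s^2+\tfrac14\chi N^2-s\,\mathsf Hs\Big]. \tag{5.6}$$
Indeed, (5.5) gives $\dot{\mathcal E}_s=-\int d^3x\,d\rho\,\mu\,T_{00}\,\dot s$, which is precisely the extra power supplied by the source through (5.4).

Suppose that $L_0-\chi\ge0$. Then, with inner products taken over all of space,
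$$\langle s,\mathsf Hs\rangle=-\tfrac12\langle s,\chi N\rangle\le\langle s,\chi s\rangle^{1/2}\,\langle N,\tfrac14\chi N\rangle^{1/2}\le\langle s,\mathsf Hs\rangle^{1/2}\,\langle N,\tfrac14\chi N\rangle^{1/2},$$
so $\mathcal E_s\ge0$. Together with Section 2.3, this shows that *the energy of every linearised perturbation is non-negative.* In flat space the condensate has a Jeans instability at long wavelengths [15]. Here the gap of $L_0$ removes it.

### 5.3 The Static Potential

For a static source, (5.4) and (5.5) give $N=h_{00}$ and $(\mathsf H-\chi)h_{00}=2\kappa^2T_{00}$. All other fields keep their values (3.2), with $w$ and $v$ unchanged.

Fix a non-zero profile for $\chi$ and increase its amplitude. The bottom of the spectrum of $L_0-\chi$ is a concave function of the amplitude, falling from $1$ to $-\infty$, while the essential spectrum stays at $[1,\infty)$. There is therefore exactly one amplitude at which the ground state has eigenvalue zero. We make this choice.

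The normalised ground state $\xi_\chi$ is smooth, positive and isolated in the spectrum. Up to exponentially small terms, a mass at the tip produces
$$h_{00}\simeq\kappa^2M(2-c)\,\frac{\xi_\chi(0)\,\xi_\chi(\rho)}{4\pi r}. \tag{5.7}$$
A mass with $c=0$ can rest at any $\rho=\eta$, in which case $\xi_\chi(0)$ is replaced by $\xi_\chi(\eta)$. An exactly solvable example is $\chi=4\operatorname{sech}^2\rho$. The Green function is then $G_1$, given by (3.5).

Now let $\chi$ be supported in $\rho<\epsilon$. Outside the core, $\xi_\chi=C|\log\tanh\rho|$ exactly. Inside, $(\mu\xi_\chi')'=-\mu\chi\xi_\chi\le0$, so $-2C\le\mu\xi_\chi'\le0$. Hence $\xi_\chi$ is non-increasing and is bounded above by $C|\log\tanh\rho|$.

Normalisation then gives $C^2\ge12/\pi^2$, and dominated convergence gives $C^2\to12/\pi^2$ as $\epsilon\to0$. So *the long-range potential tends to the Type III potential $\xi_0(\rho)\xi_0(\eta)/r$ of [5], while the energy remains non-negative for every $\epsilon$.*

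The force is carried by a mode of the medium. For a mode of frequency $\omega$, (5.5) reads
$$(\mathsf H-\chi)s=(1+\alpha^{-1})\,\omega^2\,\chi\,\mathsf H^{-1}s .$$
Project onto $\xi_\chi$ and use $\chi\xi_\chi=L_0\xi_\chi$. At leading order in $k$, this gives $\omega^2=\alpha k^2/(1+\alpha)$. Long waves therefore travel at a finite speed below that of light.

### 5.4 Newton's Constant and the Bending of Light

Worldvolume matter with coupling $c$ sees the metric $e^{-2c\hat\phi}g_{\mu\nu}$. Put $Z=\xi_\chi(0)^2$ and $U=\kappa^2M/4\pi r$. At large $r$ on the worldvolume,
$$h_{00}=(2-c)ZU,\qquad \tau=cU,\qquad \delta\hat\phi=-\tfrac14h_{00}+\tfrac12\tau .$$
The time-time and space-space perturbations of the matter metric are $h_{00}+2c\,\delta\hat\phi$ and $-2c\,\delta\hat\phi\,\delta_{ij}$. Therefore
$$G_N=\frac{g\kappa^2}{16\pi}\Big[(2-c)^2Z+2c^2\Big],\qquad \gamma=\frac{c(2-c)Z-2c^2}{(2-c)^2Z+2c^2}. \tag{5.8}$$
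Both are finite, and $Z=0$ reproduces Section 3. The light bending arises from the disformal shift (5.4), much as in preferred-frame scalar theories [20].

For $c=1$, the dilaton coupling of a D0-brane, we have $\gamma=(Z-2)/(Z+2)$. Since $Z\ge(12/\pi^2)\log^2\tanh\epsilon$, a thin enough core brings $\gamma$ as close to one as desired. The static far field on the worldvolume then approaches the linearised Schwarzschild metric.

## 6 Conclusion; Review of the Taxonomy

Including all components of the perturbation, and requiring non-negative energy, changes two of the three entries in the taxonomy of [5].

### Type I

Consistent truncations with extended sources are unaffected by our analysis.

### Type II

Regular boundary conditions are stable. On the SS–CGP background they give the exact potential (3.6) and the finite Newton constant (3.7). The long-range force is that of a scalar, and it does not bend light.

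### Type III

A Poincaré-invariant Type III localisation has negative energies on any warped Minkowski background. Its static potential does have a stable, non-singular realisation, through the medium (5.1).

That realisation has a cost. The medium is an effective theory for which we know no supergravity origin, one parameter must be tuned, and helicity-two waves remain massive. All our results concern linearised perturbations, and the non-linear field of a localised mass remains to be found.

## Appendix A: The Five-Dimensional Theory in String Frame

The Einstein-frame Lagrangian of [5], with $g=1$, is $R-\frac12(\partial\Phi_i)^2-\frac12e^{\sqrt2\Phi_1}(\partial\sigma)^2-\mathcal V$. Here $\sigma$ is an axion, and
$$\mathcal V=2e^{\sqrt{2/5}\,\Phi_2-8\Phi_3/\sqrt{15}}\Big(e^{-\sqrt2\Phi_1}+\sigma^2+\tfrac14e^{\sqrt2\Phi_1}(\sigma^2-2)^2\Big)-8e^{-5\Phi_3/\sqrt{15}} .$$
Define
$$\Phi=-\tfrac34\Big(\sqrt{\tfrac25}\,\Phi_2+\tfrac2{\sqrt{15}}\,\Phi_3\Big),\qquad w=\tfrac12\Big(\sqrt{\tfrac35}\,\Phi_3-\sqrt{\tfrac25}\,\Phi_2\Big),$$
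$$e^{\Phi_1/\sqrt2}=\cosh\ell\cosh\lambda-\sinh\ell,\qquad \sigma=-\sqrt2\,e^{-\Phi_1/\sqrt2}\cosh\ell\,\sinh\lambda .$$
The pair $(\lambda,\ell)$ are Fermi coordinates on the hyperbolic plane, based on the geodesic traced out by the background. Substitution gives
$$\tfrac12(\partial\Phi_2)^2+\tfrac12(\partial\Phi_3)^2=\tfrac43(\partial\Phi)^2+2(\partial w)^2,$$
$$\tfrac12(\partial\Phi_1)^2+\tfrac12e^{\sqrt2\Phi_1}(\partial\sigma)^2=(\partial\ell)^2+\cosh^2\!\ell\,(\partial\lambda)^2,$$
$$\mathcal V=e^{4\Phi/3}\big(4e^{-4w}\cosh2\ell-8e^{-2w}\big).$$
Rescaling the metric by $e^{4\Phi/3}$ now gives (2.1).

Composing the reduction steps in Appendix B of [5] gives $\hat\phi=-(\Phi_1+\sqrt5\,\Phi_2)/2\sqrt2$, which is (2.4). It also shows that the ten-dimensional string metric restricts to the metric of (2.1).
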